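\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\charac}{char}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\title{Valuations on algebras with involution: the wild case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A valuation $v$ on a field $F$ extends to a central division $F$-algebra exactly when that algebra remains a division algebra over the Henselization $F_h$. This theorem of Morandi \cite{M} needs no assumption on ramification, defect or residue characteristic. Our aim is a theorem of the same generality for algebras with involution.

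Let $A$ be a finite-dimensional simple algebra with an involution $\sigma$, and let $F$ be the field of central elements fixed by $\sigma$. Tignol and Wadsworth \cite{TW2} identified the right substitute for a valuation on $(A,\sigma)$: a \emph{$\sigma$-special} value function, one that satisfies $\varphi(\sigma(x)x)=2\varphi(x)$. Their main result \cite[Th.~6.1]{TW2} says that $A$ has a $\sigma$-special gauge if and only if the scalar extension $\sigma_h$ of $\sigma$ to $F_h$ is anisotropic. It assumes that $A$ is split by the maximal tame extension of $F_h$, and that $\sigma$ is not orthogonal if the residue characteristic is $2$. Later work concerns the existence of gauges with no involution present \cite{FW,TW3}, special gauges in residue characteristic $0$ \cite{AU}, and norms on quadratic spaces over dyadic Henselian fields \cite{ET,V}. We know of no earlier result that removes the two hypotheses.

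They cannot simply be erased: the transposition on $M_2(\mathbb Q_2)$ is anisotropic and has no special value function. Call $\sigma$ \emph{strictly anisotropic} if $\sigma(x)ux\neq0$ whenever $x\ne0$ and $u$ is a symmetric element all of whose eigenvalues are congruent to $1$. We prove in Th.~\ref{main} that, for all $(A,\sigma)$ and all $v$,
\begin{quote}
\emph{$A$ has a $\sigma$-special value function if and only if $\sigma_h$ is strictly anisotropic. This function is unique, and it is a gauge if and only if $v$ is defectless in $A$.}
\end{quote}
The function is given by a spectral radius formula, like the norm of a $C^*$-algebra. Since it is not assumed to be a gauge, the theorem is new even in residue characteristic $0$. In Th.~\ref{range} we determine when the word ``strictly'' can be dropped. It can always be dropped if the residue characteristic is not $2$, however wild $A$ is. In residue characteristic $2$ it can be dropped for unitary involutions with unramified center and for symplectic involutions on tame algebras. Every other case leads to a counterexample.

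In those other cases, anisotropy itself can still be read from a gauge. We show that $\sigma$-invariant gauges exist whenever $v$ is defectless in $A$ (Th.~\ref{exist}). Any one of them detects the anisotropy of $\sigma_h$ through a Cauchy--Schwarz inequality on $A$ (Th.~\ref{aniso}), with no condition on the type or the characteristic. An algebra with defect has no gauge, so this last criterion does not apply to it, whereas Th.~\ref{main} and Th.~\ref{range} do.

Section~\ref{s:eigen} compares value functions with eigenvalues, and Section~\ref{s:hensel} treats Henselian fields. Section~\ref{s:ascent} contains the main step. Instead of descending norms from $F_h$, as is done in \cite{TW2}, we show that special value functions and the Cauchy--Schwarz inequality both ascend to $F_h$. Invariant gauges are constructed in Section~\ref{s:inv}, and the main theorems are proved in Section~\ref{s:main}.

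\medbreak
We now fix notation and list the results we quote. All values lie in a divisible totally ordered abelian group $\Gamma$. The valuation ring, residue field and value group of $(F,v)$ are $\cO=\cO_F$, $\ov F$ and $\Gamma_F$. We also write $v$ for the valuation of $F_h$, and $\cO_h$ for its ring. A \emph{value function} on an $F$-vector space is a map $\varphi$ to $\Gamma\cup\{\infty\}$, infinite only at $0$, such that $\varphi(x+y)\ge\min(\varphi(x),\varphi(y))$ and $\varphi(xc)=\varphi(x)+v(c)$. It is a \emph{norm} if there is a finite \emph{splitting base} $(e_i)$, meaning that $\varphi(\sum e_ic_i)=\min\varphi(e_ic_i)$. The same terms are used over valued division rings.

For a value function on $A$, let $A^{\ge\gamma}$ and $A^{>\gamma}$ be the sets where $\varphi\ge\gamma$ and $\varphi>\gamma$. Put $\gr_\varphi(A)=\bigoplus_\gamma A^{\ge\gamma}/A^{>\gamma}$, and let $\wt x$ be the leading term of $x$. Then $\varphi$ is a norm if and only if $[\gr_\varphi(A):\gr(F)]=[A:F]$, see \cite[Cor.~2.3]{RTW}. It is \emph{surmultiplicative} if $\varphi(1)=0$ and $\varphi(xy)\ge\varphi(x)+\varphi(y)$. A \emph{gauge} is a surmultiplicative norm whose graded algebra is semisimple, i.e., has no nonzero nilpotent homogeneous ideal. We call $\varphi$ \emph{invariant} if $\varphi\circ\sigma=\varphi$. We call it \emph{special} if it is surmultiplicative and $\varphi(\sigma(x)x)=2\varphi(x)$ for all $x$.

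Throughout, $(A,\sigma)$ is as above, $K$ is the center of $A$, and $T(x)=x+\sigma(x)$. The involution is \emph{anisotropic} if $\sigma(x)x=0$ implies $x=0$. For a field extension $E/F$, the algebra $A_E=A\otimes_FE$ is either simple or a product of two factors exchanged by $\sigma_E$; in the second case $\sigma_E$ is isotropic. We write $A_h$ for $A_{F_h}$. Results of \cite{TW2} are numbered as in the arXiv version.

\begin{enumerate}
\item[(R1)] A surmultiplicative value function is special if and only if it is invariant and the induced involution $\wt\sigma$ is anisotropic on homogeneous elements. Then $\sigma$ is anisotropic and the graded algebra is semisimple \cite[Prop.~1.1]{TW2}.
\item[(R2)] In a finite-dimensional graded semisimple algebra, each homogeneous right ideal is generated by an idempotent of degree $0$, which is central if the ideal is two-sided (\cite[\S1]{HW}, \cite[Lemma~2.4]{TW2}).
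\item[(R3)] The tensor product of a surmultiplicative norm and a surmultiplicative value function is surmultiplicative, and is invariant if both are. Its graded algebra is the tensor product of the graded algebras \cite[Prop.~1.3]{TW2}. In particular a gauge $\varphi$ on $A$ gives a gauge $\varphi\otimes v$ on $A_h$ with the same graded algebra.
\item[(R4)] Let $v$ be Henselian and let $D$ be a finite-dimensional division $F$-algebra; we write $v$ for the unique extension of $v$ to $D$. A norm $\alpha$ on a right $D$-vector space $V$ gives the surmultiplicative value function $\End(\alpha)(x)=\min_{\xi\ne0}(\alpha(x\xi)-\alpha(\xi))$ on $\End_D(V)$, whose graded algebra is graded simple. It is a gauge if and only if $D$ is \emph{defectless}, i.e., $[\gr(D):\gr(F)]=[D:F]$. Every gauge on $\End_D(V)$ has this form, and the gauges on a direct product are the minima of gauges on the factors \cite[Prop.~1.6, Prop.~1.19, Th.~3.1]{TW1}.
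\item[(R5)] Say that $v$ is \emph{defectless in $A$} if the division algebras underlying the simple factors of $A_h$ are defectless over $F_h$. This holds if and only if $A$ has a gauge (\cite{TW3}, \cite[\S4]{FW}).
\end{enumerate}

\section{Value functions and eigenvalues}\label{s:eigen}

Let $x$ be an element of a finite-dimensional $F$-algebra $B$, with minimal polynomial $X^n+c_1X^{n-1}+\dots+c_n$. The roots of this polynomial are the \emph{eigenvalues} of $x$. Put
\[
\rho(x)=\min_{1\le i\le n} v(c_i)/i\ \in\Gamma\cup\{\infty\}.
\]
This is the least value of an eigenvalue, for any extension of $v$ to an algebraic closure. It is unchanged by scalar extension.

\begin{lemma}\label{rho}
Let $\psi$ be a surmultiplicative value function on $B$.
\begin{enumerate}
\item[(i)] If $\psi(x^m)=m\psi(x)$ for all $m\ge1$, then $\psi(x)\ge\rho(x)$.
\item[(ii)] If $v$ is Henselian, then $\psi(x)\le\rho(x)$ for all $x\in B$.
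\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $x\ne0$, the relation $x^n=-\sum c_ix^{n-i}$ gives $n\psi(x)\ge v(c_i)+(n-i)\psi(x)$ for some $i$.

(ii) Suppose $r=\rho(x)<\psi(x)$. Let $p=\sum_{i=0}^m a_iX^{m-i}$ be a monic irreducible factor of the minimal polynomial that has a root of value $r$. As $v$ is Henselian, all roots of $p$ have value $r$. So $v(a_i)\ge ir$ and $v(a_m)=mr$. Take $y\ne0$ with $p(x)y=0$. In the equation $a_my=-\sum_{i<m}a_ix^{m-i}y$, the left side has value $mr+\psi(y)$ and each term on the right has a larger value. This is impossible.
\end{proof}

\begin{corollary}\label{formula}
If $v$ is Henselian and $\varphi$ is special, then $\varphi(s)=\rho(s)$ for every symmetric $s\in A$. Hence $\varphi(x)=\frac12\rho(\sigma(x)x)$ for all $x\in A$.
\end{corollary}

\begin{proof}
We have $\varphi(s^{2^k})=2^k\varphi(s)$ for all $k$. For $s\neq0$ and $m\le2^k$ this gives $2^k\varphi(s)\ge\varphi(s^m)+(2^k-m)\varphi(s)$, so $\varphi(s^m)=m\varphi(s)$. Apply Lemma~\ref{rho}.
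\end{proof}

\begin{lemma}\label{idem}
Let $v$ be Henselian and $\psi$ surmultiplicative on $B$. Suppose $\psi(x)=0$ and $\wt x$ is an idempotent other than $0$ and $1$. Then each eigenvalue of $x$ is congruent to $0$ or $1$. The projector $e(x)$ on the eigenvalues congruent to $1$ lies in $F[x]$ and has leading term $\wt x$. Moreover $e(1-x)=1-e(x)$.
\end{lemma}

\begin{proof}
Lemma~\ref{rho}(ii) gives $\rho(x^2-x)>0$, which proves the first claim. Conjugate eigenvalues fall in the same class. So the minimal polynomial is $f_0f_1$, with monic $f_0,f_1\in\cO[X]$ that reduce to powers of $X$ and of $X-1$. Both have positive degree, since $\wt x\ne0,1$. Their resultant is a unit, so $g_0f_0+g_1f_1=1$ with $g_i\in\cO[X]$, and $e(x)=(g_0f_0)(x)$. The reduction of $g_0f_0$ takes the value $0$ at $0$ and $1$ at $1$, hence it sends $\wt x$ to $\wt x$. The last claim follows from the definition of $e(x)$.
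\end{proof}

\begin{definition}
The involution $\sigma$ is \emph{strictly anisotropic} if $\sigma(x)ux\ne0$ for all nonzero $x\in A$ and all symmetric $u\in A$ with $\rho(u-1)>0$.
\end{definition}

Taking $u=1$ shows that a strictly anisotropic involution is anisotropic.

\section{Henselian valuations}\label{s:hensel}

In this section $v$ is Henselian. When $\sigma$ is anisotropic we write $A=\End_D(V)$, with $\sigma$ adjoint to an anisotropic form $h$ on $V$ that is hermitian for an involution $\theta$ of $D$. This is possible by \cite[(4.2), \S6.A]{KMRT}, because an anisotropic skew-hermitian form becomes hermitian when scaled by one of its nonzero values $h(\xi,\xi)$. The valuation of $D$ is unique, hence $\theta$-invariant.

The following inequality goes back to Springer \cite{Sp} for quadratic forms (see also \cite{ET}) and to Bruhat and Tits \cite[\S10.1]{BT1}, \cite{BT2} for pseudo-quadratic forms. The proof below needs neither completeness nor absence of defect.

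\begin{lemma}\label{BT}
Let $h$ be anisotropic. If $h(\xi,\xi)=a+\theta(a)$ and $h(\eta,\eta)=b+\theta(b)$, then $v(a)+v(b)\le 2v(h(\xi,\eta))$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $\eta$ by $\eta d$ and $b$ by $\theta(d)bd$, we may assume that $h(\xi,\eta)=1$ and $v(a)+v(b)>0$. Choose $\gamma$ with $v(a)>2\gamma>-v(b)$. By (R4), the function
\[
\psi(m)=\min\bigl(v(m_{11}),\,v(m_{22}),\,v(m_{12})+2\gamma,\,v(m_{21})-2\gamma\bigr)
\]
is surmultiplicative on $M_2(D)$. Write $m^*$ for the $\theta$-transpose of $m$, and put
\[
G=\begin{pmatrix}a&1\\0&b\end{pmatrix},\qquad H=G+G^*,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $H$ is the Gram matrix of $(\xi,\eta)$. The leading term of $JG$ is that of the matrix unit $e_{22}$, and the leading term of $JH$ is $1$. By Lemma~\ref{rho}(ii), $JH$ is invertible. From $(JH)^{-1}=1-(JH-1)(JH)^{-1}$ we see that its inverse also has leading term $1$. So $\xi$ and $\eta$ are linearly independent, and $\ell=H^{-1}G$ has leading term $\wt e_{22}$.

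The involution $\tau(m)=H^{-1}m^*H$ satisfies $\tau(\ell)=1-\ell$. The nonzero idempotent $e=e(\ell)$ of Lemma~\ref{idem} therefore satisfies $\tau(e)=e(1-\ell)=1-e$. Thus $e^*He=0$, and a nonzero column of $e$ gives an isotropic vector of $h$, a contradiction.
\end{proof}

\begin{theorem}\label{hensel}
For Henselian $v$, the following are equivalent:
\begin{enumerate}
\item[(a)] $A$ has a special value function;
\item[(b)] $\sigma$ is strictly anisotropic;
\item[(c)] $\sigma$ is anisotropic, and
\begin{equation}\label{csh}
v(h(\xi,\xi))+v(h(\eta,\eta))\le2v(h(\xi,\eta))\qquad\text{for all }\xi,\eta\in V.
\end{equation}
\end{enumerate}
In that case $\alpha(\xi)=\frac12v(h(\xi,\xi))$ is a norm on $V$, and $\End(\alpha)$ is the only special value function on $A$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b): Let $\varphi$ be special, and let $u$ be symmetric with $\rho(u-1)>0$. Then $\varphi(u-1)>0$ by Cor.~\ref{formula}. For $x\ne0$ we get $\varphi(\sigma(x)(u-1)x)>2\varphi(x)=\varphi(\sigma(x)x)$, so $\sigma(x)ux\ne0$.

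(b)$\Rightarrow$(c): Suppose \eqref{csh} fails. After scaling $\eta$ we have $h(\xi,\eta)=1$ and $v(ab)>0$, where $a=h(\xi,\xi)$ and $b=h(\eta,\eta)$. The endomorphism $n\colon\zeta\mapsto\eta\,a\,h(\eta,\zeta)$ is symmetric. It maps $V$ into $\eta D$, and $n(\eta d)=\eta\,ab\,d$. So its nonzero eigenvalues are eigenvalues of $ab$, and $\rho(n)>0$. But $h(\xi,(1-n)\xi)=0$. Hence $\sigma(x)(1-n)x=0$ for any $x$ with image $\xi D$, contrary to (b).

(c)$\Rightarrow$(a): We follow the construction of \cite[Th.~2.2]{TW2}. Let $(e_i)$ be an orthogonal base of $V$ and $\xi=\sum e_id_i$. Expanding $h(\xi,\xi)$ gives $\alpha(\xi)\ge\min\alpha(e_id_i)$. By \eqref{csh},
\[
2\alpha(e_i)+v(d_i)=v(h(e_i,\xi))\ge\alpha(e_i)+\alpha(\xi),
\]
so $\alpha(e_id_i)\ge\alpha(\xi)$. Thus $\alpha$ is a norm. Let $\varphi=\End(\alpha)$ and $x\ne0$. For $\eta=\sigma(x)\xi$ we have $2\alpha(\eta)=v(h(\xi,x\eta))\ge\alpha(\xi)+\varphi(x)+\alpha(\eta)$. So $\varphi(\sigma(x))\ge\varphi(x)$, whence $\varphi(\sigma(x)x)\ge2\varphi(x)$. Now take $\xi\neq0$ with $\alpha(x\xi)=\varphi(x)+\alpha(\xi)$. Then
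\[
2\varphi(x)+2\alpha(\xi)=v\bigl(h(\xi,\sigma(x)x\xi)\bigr)\ge\varphi(\sigma(x)x)+2\alpha(\xi).
\]
So $\varphi$ is special. Uniqueness is Cor.~\ref{formula}.
\end{proof}

\section{Ascent to the Henselization}\label{s:ascent}

Now $v$ is arbitrary. Let $F\subseteq E\subseteq F_h$. Then $\cO_E$ is faithfully flat over $\cO$, and $\Gamma_E=\Gamma_F$. For each $\cO$-submodule $M\subseteq A$ we therefore have
\begin{equation}\label{flat}
\cO_EM=M\otimes_\cO\cO_E\qquad\text{and}\qquad A\cap\cO_EM=M .
\end{equation}
For a convex subgroup $\Delta\subseteq\Gamma$, let $w=v\bmod\Delta$, and let $k\subseteq k'$ be the residue fields of $w$ on $F$ and $E$. We call $E/F$ \emph{elementary} if some $\Delta\neq0$ has the following properties:
\begin{enumerate}
\item[(E1)] $w$ is Henselian on $F$, and $E/F$ is inertial for $w$. That is, $k'/k$ is separable and each finite subextension has degree equal to its residue degree.
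\item[(E2)] For all $c\in\cO_E$ and $\eta\in\Delta$ there is $a\in\cO$ with $v(c-a)\ge\eta$.
\end{enumerate}
A family $(c_i)$ in $\cO_E^\times$ is \emph{inertial} if its image in $k'$ is linearly independent over $k$. By (E1) and $\Gamma_E=\Gamma_F$, a finite inertial family extends to an inertial base of any finite subextension containing it. If $\beta$ is a $w$-value function on $A$, then $\beta_E=\beta\otimes w$ is given on $A_E$ by
\begin{equation}\label{inert}
\beta_E\Bigl(\sum x_i\otimes c_i\Bigr)=\min_i\beta(x_i)\qquad\text{for $(c_i)$ inertial},
\end{equation}
and $\gr_{\beta_E}(A_E)=\gr_\beta(A)\otimes_kk'$.

\begin{lemma}\label{tower}
If $v$ has finite rank $r$, there is a chain $F=E_0\subseteq\dots\subseteq E_r=F_h$ of elementary extensions.
\end{lemma}

\begin{proof}
Let $\Delta_0\supset\dots\supset\Delta_r=0$ be the convex hulls in $\Gamma$ of the convex subgroups of $\Gamma_F$. Each $w_i=v\bmod\Delta_i$ is Henselian on $F_h$ by \cite[Cor.~4.1.4]{EP}. Let $E_i\subseteq F_h$ be the Henselization of $(F,w_i)$. Then $E_{i+1}$ is the Henselization of $(E_i,w_{i+1})$. By \cite[p.~239]{M}, it is inertial over $E_i$ for $w_i$, and its $w_i$-residue field is the Henselization of that of $E_i$ for the rank one valuation induced by $w_{i+1}$. A valued field of rank one is dense in its Henselization, which gives (E2) with $\Delta=\Delta_i$.
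\end{proof}

Infinite rank is handled as in the proof of \cite[Th.~6.1]{TW2}. Fix a base of $A$. For every sufficiently large finitely generated subfield $F'\subseteq F$, the $F'$-span $A'$ of this base is a $\sigma$-stable $F'$-subalgebra. The restriction of $v$ to $F'$ has finite rank, and $F_h$ is the directed union of the Henselizations $F'_h$.

Say that a value function $\varphi$ on $A$ \emph{ascends to $E$} if every nonzero $z\in A_E$ can be written
\begin{equation}\label{asc}
z=x+z'\qquad\text{with }0\ne x\in A\text{ and }z'\in\cO_EA^{>\varphi(x)}.
\end{equation}
By \eqref{flat}, $\varphi(x)$ is then the largest $\gamma$ with $z\in\cO_EA^{\ge\gamma}$. So $\varphi_E(z)=\varphi(x)$ defines a value function on $A_E$ that extends $\varphi$, with $A_E^{\ge\gamma}=\cO_EA^{\ge\gamma}$, $A_E^{>\gamma}=\cO_EA^{>\gamma}$ and $\gr_{\varphi_E}(A_E)=\gr_\varphi(A)$. In particular, ascent is transitive. If $\varphi$ is special, then $\varphi_E$ is surmultiplicative and invariant, hence special by (R1).

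\begin{proposition}\label{ascent}
Every special value function $\varphi$ on $A$ ascends to $F_h$.
\end{proposition}

\begin{proof}
The restriction of $\varphi$ to each $A'$ is special, and \eqref{asc} for $F'_h/F'$ implies \eqref{asc} for $F_h/F$. So we may assume that $v$ has finite rank. By Lemma~\ref{tower}, it suffices to prove ascent to an elementary extension $E$.

The $w$-value function $\beta=\varphi\bmod\Delta$ is special, so $\gr_\beta(A)$ is graded semisimple. The same holds for $B=\gr_\beta(A)\otimes_kk'$, because $k'/k$ is separable: over a separable closure of $k$, the largest nilpotent homogeneous ideal is Galois stable, hence comes from $\gr_\beta(A)$.

We claim that $B$ has no $\wt\sigma$-stable homogeneous ideal other than $0$ and $B$. By (R2), such an ideal would be generated by a central idempotent $\epsilon\ne0,1$ of degree $0$ with $\wt\sigma(\epsilon)=\epsilon$. As $w$ is Henselian on $E$, Lemma~\ref{idem} lifts $\epsilon$ to an idempotent $e\in A_E$. A nonzero $y\in eA_E(1-e)$ would satisfy $\wt y=\epsilon\wt y(1-\epsilon)=0$. So $eA_E(1-e)=0$, and likewise $(1-e)A_Ee=0$. Thus $e$ is a nontrivial central idempotent of $A_E$, and $\sigma(e)=1-e$. This contradicts $\wt\sigma(\epsilon)=\epsilon$ and proves the claim.

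View $\lambda\in\Gamma/\Delta$ as a subset of $\Gamma$, and put $I_\lambda=\bigcap_{\gamma\in\lambda}\cO_EA^{\ge\gamma}$. By \eqref{inert},
\[
\{z:\beta_E(z)>\lambda\}\ \subseteq\ I_\lambda\ \subseteq\ \bigcup_{\gamma\in\lambda}\cO_EA^{\ge\gamma}\ =\ \{z:\beta_E(z)\ge\lambda\}.
\]
The images of the $I_\lambda$ therefore form a $\wt\sigma$-stable homogeneous ideal of $B$. It does not contain $1$, by \eqref{flat} and $\Delta\ne0$. By the claim it is zero.

Now let $z\ne0$ and $\lambda=\beta_E(z)$. Since $z\notin I_\lambda$, there are $\gamma_0<\gamma_1$ in $\lambda$ with $z\in\cO_EA^{\ge\gamma_0}$ and $z\notin\cO_EA^{\ge\gamma_1}$. Write $z=\sum x_ic_i$ with $x_i\in A^{\ge\gamma_0}$ and $c_i\in\cO_E$. By (E2), choose $a_i\in\cO$ with $v(c_i-a_i)\ge\gamma_1-\gamma_0$, and let $x=\sum x_ia_i$. Then $z-x\in\cO_EA^{\ge\gamma_1}$, so $\varphi(x)<\gamma_1$. This is \eqref{asc}.
\end{proof}

We turn to the Cauchy--Schwarz inequality. Let $\varphi$ be an invariant norm on $A$. For $\gamma\in\Gamma$ put
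\[
Q^\gamma=\{x\in A:\ \sigma(x)x\in T(A^{\ge2\gamma})\}.
\]
Define $Q_E^\gamma\subseteq A_E$ in the same way from the norm $\varphi\otimes v$, for which $A_E^{\ge\gamma}=\cO_EA^{\ge\gamma}$. We have $cQ^\gamma=Q^{\gamma+v(c)}$ for $c\in F^\times$, and $A\cap Q_E^\gamma=Q^\gamma$ by \eqref{flat}.

\begin{lemma}\label{frob}
Let $M\subseteq A$ be an $\cO$-submodule with $\sigma(M)M\subseteq A^{\ge2\delta}$. Then $M\cap Q^\delta$ is an $\cO$-module, and $\cO_EM\cap Q_E^\delta\subseteq\cO_E(M\cap Q^\delta)$.
\end{lemma}

\begin{proof}
Let $S$ be the module of symmetric elements of $A^{\ge2\delta}$, and $N=S/T(A^{\ge2\delta})$. Since $2s=T(s)$ for $s\in S$, we have $2N=0$. Let $N^{(2)}$ be $N$ with $c\in\cO$ acting as $c^2$. The map $q\colon M\to N^{(2)}$, $x\mapsto\sigma(x)x$, is $\cO$-linear, because $\sigma(x)y+\sigma(y)x=T(\sigma(x)y)$. Its kernel is $M\cap Q^\delta$.

The ring $\cO_h/2\cO_h$ is a direct limit of \'etale $\cO/2\cO$-algebras, so its relative Frobenius map is bijective \cite[Tag 0EBS]{St}. Hence $n\otimes c\mapsto n\otimes c^2$ is a bijection $N^{(2)}\otimes_\cO\cO_h\to N\otimes_\cO\cO_h$. Its composite with $q\otimes1$ sends $z\in\cO_hM$ to the class of $\sigma(z)z$. So every $z\in\cO_EM\cap Q_E^\delta$ lies in $\ker(q\otimes1)$, which is $\cO_h\ker q$ by flatness. Finally, $A_E\cap\cO_h\ker q=\cO_E\ker q$ by \eqref{flat} for $F_h/E$.
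\end{proof}

\begin{proposition}\label{csascent}
Suppose the invariant norm $\varphi$ satisfies
\begin{equation}\label{csq}
\sigma(Q^\gamma)\,Q^\delta\subseteq A^{\ge\gamma+\delta}\qquad\text{for all }\gamma,\delta\in\Gamma.
\end{equation}
Then $Q_{F_h}^\gamma=\cO_hQ^\gamma$ for all $\gamma$.
\end{proposition}

\begin{proof}
Expanding $\sigma(z)z$ and using \eqref{csq} shows that $Q^\gamma$ is an $\cO$-module and that $\cO_EQ^\gamma\subseteq Q_E^\gamma$. For the reverse inclusion we may assume that $v$ has finite rank, by using the subalgebras $A'$ spanned by a splitting base. The equalities $Q_E^\gamma=\cO_EQ^\gamma$ imply \eqref{csq} over $E$. So by Lemma~\ref{tower} it suffices to treat an elementary extension $E$.

Let $0\neq z\in Q_E^\gamma$, and write $z=\sum x_i\otimes c_i$ with $(c_i)$ inertial. Put
\[
\mu=\tfrac12\min_{i,j}\varphi(\sigma(x_i)x_j),\qquad\delta=\min(\mu,\gamma).
\]
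Lemma~\ref{frob}, applied to $M=\sum\cO x_i$, gives $z=\sum y_ld_l$ with $y_l\in Q^\delta$ and $d_l\in\cO_E$.

Let $0\le\eta\in\Delta$. Choose $a_l\in\cO$ with $v(d_l-a_l)\ge2\eta$, and put $y=\sum y_la_l\in A$ and $z'=z-y$. Then $z'\in\cO_EQ^{\delta+2\eta}$, so $\sigma(z)z'\in A_E^{\ge2\delta+2\eta}$ by \eqref{csq}. The identity
\[
\sigma(y)y=\sigma(z)z+\sigma(z')z'-T(\sigma(z)z')
\]
shows that $y\in A\cap Q_E^{\min(\gamma,\delta+\eta)}=Q^{\min(\gamma,\delta+\eta)}$. Therefore
\begin{equation}\label{gain}
z\in\cO_EQ^{\min(\gamma,\delta+\eta)}\qquad\text{for all }\eta\in\Delta .
\end{equation}
If $\gamma-\delta\in\Delta$, we are done.

Suppose $\gamma-\delta\notin\Delta$. Then $\delta=\mu$, and \eqref{gain} says that $z\in\cO_EQ^{\mu+\eta}$ for all $\eta\in\Delta$. Expand the $d_l$ in an inertial base containing $(c_i)$. Their coordinates have $w\ge0$, hence $v\ge-\eta_0$ for some $\eta_0\in\Delta$. Comparing the two expressions for $z$ gives $x_j\in Q^{\mu-\eta_0}$ for all $j$. By \eqref{csq}, $\sigma(z)x_j\in A_E^{\ge2\mu+\eta-\eta_0}$ for all $\eta\in\Delta$. As $\Delta\neq0$ has no largest element, the value of $\sigma(z)x_j$ exceeds every element of $2\mu+\Delta$. But $\sigma(z)x_j=\sum_i\sigma(x_i)x_j\otimes c_i$. By \eqref{inert} for $\beta=\varphi\bmod\Delta$, this element has its value in $2\mu+\Delta$ for a suitable $j$, a contradiction.
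\end{proof}

\section{Invariant gauges}\label{s:inv}

We use midpoints in the space of norms, a standard device in the theory of buildings. The first lemma is well known and goes back to Goldman and Iwahori \cite{GI}.

\begin{lemma}\label{common}
Two norms $\alpha,\alpha'$ on a vector space over a valued division ring have a common splitting base.
\end{lemma}

\begin{proof}
Let $(e_i)$ split $\alpha$, let $(f_j)$ split $\alpha'$, and write $f_j=\sum e_ia_{ij}$. Renumber so that $\alpha(e_i)+v(a_{ij})-\alpha'(f_j)$ is least for $i=j=1$. Then $(f_1,e_2,\dots,e_n)$ splits $\alpha$. Also, $f_1$ and the vectors $f_j-f_1a_{11}^{-1}a_{1j}$ for $j\ge2$ form a splitting base for $\alpha'$. These last vectors span the same subspace as $e_2,\dots,e_n$. Apply induction to that subspace.
\end{proof}

The \emph{midpoint} of $\alpha$ and $\alpha'$ is the norm $m$ that is split by a common splitting base and equals $\frac12(\alpha+\alpha')$ on the base vectors. It satisfies $m\ge\frac12(\alpha+\alpha')$ everywhere, and it is the least value function with this property. So it does not depend on the base.

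\begin{theorem}\label{exist}
The algebra $A$ has an invariant gauge if and only if $v$ is defectless in $A$. More precisely, for every gauge $\psi$, the midpoint of $\psi$ and $\psi\circ\sigma$ is an invariant gauge.
\end{theorem}

\begin{proof}
By (R5) it suffices to prove the second statement. The function $\psi'=\psi\circ\sigma$ is a gauge, and the midpoint $m$ is invariant by its minimality. Midpoints commute with scalar extension to $F_h$. By (R4), on each simple factor $\End_D(V)$ of $A_h$ the two gauges are $\End(\alpha)$ and $\End(\alpha')$, and $D$ is defectless. Take a common splitting base for $\alpha$ and $\alpha'$, with matrix units $e_{ij}$, and a splitting base $(d_l)$ of $D$ over $F_h$. The elements $d_le_{ij}$ split both gauges. Computing their values shows that the midpoint is $\End(\alpha'')$, where $\alpha''$ is the midpoint of $\alpha$ and $\alpha'$. So $m\otimes v$ is a gauge on $A_h$. Its restriction $m$ is a surmultiplicative norm with the same graded algebra, hence a gauge.
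\end{proof}

\begin{proposition}\label{unique}
Suppose $v$ is nontrivial and extends uniquely to $K$. If $A$ has exactly one invariant gauge $\varphi$, then $\varphi$ is special.
\end{proposition}

\begin{proof}
For $g\in A^\times$ put $\varphi^g(x)=\varphi(gxg^{-1})$ and $d(g)=-\varphi(g)-\varphi(g^{-1})$. Then $\varphi(x)-\varphi^g(x)\le d(g)$ for all $x\neq0$. Since $A_h$ is simple, $\gr_\varphi(A)$ is graded simple by (R4). Hence $\wt g\,\wt x\,\wt{g^{-1}}\neq0$ for some $x$, and equality holds for that $x$.

Let $\psi=\varphi^g$. By Th.~\ref{exist}, $\varphi$ is the midpoint of $\psi$ and $\psi\circ\sigma$. The maximum $d(g)$ of $\varphi-\psi$ is attained at some vector $x$ of a common splitting base, so $\psi(\sigma(x))-\psi(x)=2d(g)$. With $y=\sigma(g)^{-1}x\sigma(g)$ and $s=g\sigma(g)$, the left side equals $\varphi(y)-\varphi^s(y)$. Thus $2d(g)\le d(s)$. Since $\varphi(s)\ge2\varphi(g)$ and $\varphi(s^{-1})\ge2\varphi(g^{-1})$, this forces $\varphi(g\sigma(g))=2\varphi(g)$.

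If $\varphi(x)=0$, then $g=x+c$ is invertible for some $c\in F$ with $v(c)>0$, and $\wt g=\wt x$. So $\wt\sigma$ is anisotropic in degree $0$. By (R2) it is anisotropic in all degrees, and $\varphi$ is special by (R1).
\end{proof}

\section{Non-Henselian valuations}\label{s:main}

In this section there is no assumption on $v$, on the ramification of $A$, or on the type of $\sigma$.

\begin{theorem}\label{main}
The following are equivalent:
\begin{enumerate}
\item[(a)] $\sigma_h$ is strictly anisotropic;
\item[(b)] $A$ has a special value function.
\end{enumerate}
When they hold, the special value function is unique and is given by
\[
\varphi(x)=\tfrac12\rho(\sigma(x)x).
\]
It is a gauge if and only if $v$ is defectless in $A$, and no other gauge on $A$ is invariant.
\end{theorem}

\begin{proof}
If (a) holds, then $A_h$ is simple. It has a special value function by Th.~\ref{hensel}, and we restrict this function to $A$.

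Conversely, let $\varphi$ be special. By Prop.~\ref{ascent}, it extends to a special value function $\varphi_h$ on $A_h$ with the same graded algebra. Then $A_h$ is simple, and Th.~\ref{hensel} gives (a). The formula, and hence uniqueness, follows from Cor.~\ref{formula}. Since the graded algebras agree, $\varphi$ is a gauge if and only if $\varphi_h$ is. By Th.~\ref{hensel} and (R4), this happens exactly when $v$ is defectless in $A$.

Let $\psi$ be an invariant gauge. Lemma~\ref{rho}(ii), applied on $A_h$, gives $\psi\le\rho$ and $\varphi\le\rho$. So $2\psi(x)\le\psi(\sigma(x)x)\le\rho(\sigma(x)x)=2\varphi(x)$, that is, $\psi\le\varphi$. For $x\ne0$, (R2) provides $y$ with $\psi(y)=-\psi(x)$ such that $\wt x\wt y$ is a nonzero idempotent of $\gr_\psi(A)$. Then $\psi((xy)^m)=0$ for all $m$, and Lemma~\ref{rho}(i) yields
\[
0\ge\rho(xy)\ge\varphi(x)+\varphi(y)\ge\varphi(x)+\psi(y)=\varphi(x)-\psi(x).
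\]
Hence $\psi=\varphi$.
\end{proof}

Together with Prop.~\ref{unique}, this gives a converse to the uniqueness statement.

\begin{corollary}
Suppose $v$ is nontrivial and extends uniquely to $K$. Then $A$ has a special gauge if and only if it has exactly one invariant gauge.
\end{corollary}

We next find the range in which anisotropy is enough. Let $F_t$ be the maximal tamely ramified extension of $F_h$.

\begin{theorem}\label{range}
Suppose one of the following holds:
\begin{enumerate}
\item[(1)] $\charac\ov F\ne2$;
\item[(2)] $\sigma$ is unitary, and $K\otimes_FF_h$ is split or inertial over $F_h$;
\item[(3)] $\sigma$ is symplectic, and $F_t$ splits $A$.
\end{enumerate}
Then $A$ has a special value function if and only if $\sigma_h$ is anisotropic.

Suppose none of them holds. Then, for a suitable extension of $v$ to $E=F_t(X)$, there is an algebra Brauer equivalent to $A_E$ with an involution of the same type as $\sigma$ that is anisotropic over $E_h$ but has no special value function.
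\end{theorem}

\begin{proof}
For the first part, Th.~\ref{main} lets us assume that $F=F_h$ and that $\sigma$ is anisotropic; we must find a special value function. In cases (1) and (2) there is $\ell\in K$ with $T(\ell)=1$ and $v(\ell)=0$. Lemma~\ref{BT} with $a=\ell h(\xi,\xi)$ and $b=\ell h(\eta,\eta)$ gives \eqref{csh}, and Th.~\ref{hensel} applies. Case (3) is \cite[Th.~2.2]{TW2}.

Now suppose (1), (2) and (3) all fail. Then $A\otimes_FF_t$ is simple. Let $D$ be its underlying division algebra; $D\neq F_t$ if $\sigma$ is symplectic. By \cite[(2.8), (3.1)]{KMRT}, $D$ has an $F_t$-linear involution $\theta$ of the same type as $\sigma$.

We claim that $\wt\theta$ is the identity of $\gr(D)$. The field $\ov{F_t}$ is separably closed of characteristic $2$, and $\Gamma_{F_t}$ is divisible by all odd primes. So $\ov D$ is a purely inseparable field extension of $\ov{F_t}$, and $\Gamma_D/\Gamma_{F_t}$ is a $2$-group. Since $\ov D$ has no nontrivial $\ov{F_t}$-automorphism, it is central in $\gr(D)$. For a nonzero homogeneous $g\in\gr(D)$, write $\wt\theta(g)=gr$ with $r\in\ov D$. Some power $g^{2^n}$ lies in $\gr(F_t)$. Hence $r^{2^n}=1$ and $r=1$, proving the claim.

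Replace $\Gamma$ by $\Gamma\times\mathbb Q$, ordered lexicographically, and define a valuation on $D_E$ by $v(\sum d_iX^i)=\min_i\,(v(d_i),i)$. Its least positive value is $v(X)$. Its graded ring is $\gr(D)[X,X^{-1}]$, on which $\wt\theta$ is trivial. This valuation is $\theta$-special. By Prop.~\ref{ascent} it extends to $D\otimes E_h$ with the same graded ring, so $D\otimes E_h$ is a valued division algebra.

On $M_2(D_E)$, take the involution adjoint to $h=\langle1,-(1+X)\rangle$. It has the same type as $\theta$. If it were isotropic over $E_h$, we would have $\theta(d)d=1+X$ for some $d\in D\otimes E_h$. Then $\wt d^{\,2}=1$, so $d=1+m$ with $m\neq0$ and $v(m)>0$, and
\[
X=\bigl(m+\theta(m)\bigr)+\theta(m)m .
\]
Both terms on the right have value greater than $v(m)$, the first because $\wt m+\wt\theta(\wt m)=2\wt m=0$. This gives $0<v(m)<v(X)$, which is impossible. So the involution is anisotropic over $E_h$. But \eqref{csh} fails for $\xi=(1,1)$ and $\eta=(1,0)$. By Th.~\ref{hensel} and Th.~\ref{main}, there is no special value function.
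\end{proof}

The last theorem characterizes the anisotropy of $\sigma_h$ by a condition on $A$ itself, inside or outside the range of Th.~\ref{range}. By Th.~\ref{exist}, it applies whenever $v$ is defectless in $A$.

\begin{theorem}\label{aniso}
Let $\varphi$ be any invariant gauge on $A$. Then $\sigma_h$ is anisotropic if and only if $\sigma$ is anisotropic and
\begin{equation}\label{cs}
\varphi(s)+\varphi(t)\le2\varphi(\sigma(x)y)
\end{equation}
for all $x,y,s,t\in A$ such that $\sigma(x)x=T(s)$ and $\sigma(y)y=T(t)$.
\end{theorem}

\begin{proof}
Suppose $\sigma_h$ is anisotropic. Write $A_h=\End_D(V)$ with $h$ as in Section~\ref{s:hensel}. By (R4), $\varphi\otimes v=\End(\alpha)$ for a norm $\alpha$. Since this gauge is invariant, \cite[Prop.~1.6]{TW2} shows that, after adding a constant to $\alpha$, we have $\alpha(\zeta)=\min_{\xi\neq0}\bigl(v(h(\xi,\zeta))-\alpha(\xi)\bigr)$ for all $\zeta$. Thus
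\begin{equation}\label{dual}
\varphi(f)=\min_{\xi,\eta\ne0}\bigl(v(h(\xi,f\eta))-\alpha(\xi)-\alpha(\eta)\bigr)\qquad\text{for }f\in A.
\end{equation}
Now $h(x\xi,x\xi)=a+\theta(a)$ with $a=h(\xi,s\xi)$, and $v(a)\ge\varphi(s)+2\alpha(\xi)$. The same holds for $y\eta$ and $t$. Lemma~\ref{BT}, applied to $x\xi$ and $y\eta$, gives
\[
2v\bigl(h(\xi,\sigma(x)y\eta)\bigr)\ge\varphi(s)+\varphi(t)+2\alpha(\xi)+2\alpha(\eta).
\]
By \eqref{dual}, this is \eqref{cs}.

For the converse we may assume that $v$ is nontrivial. Condition \eqref{cs} implies \eqref{csq}. The set $Q=\bigcup_\gamma Q^\gamma$ is an $F$-subspace of $A$; put $Q^\perp=\{x\in A:\sigma(Q)x=0\}$. Let $z\in A_h$ satisfy $\sigma(z)z=0$. By Prop.~\ref{csascent}, $z\in\cO_hQ^\gamma$ for every $\gamma$. Hence $z\in Q\otimes F_h$, and $\sigma(Q)z=0$ by \eqref{csq}. So $z\in(Q\cap Q^\perp)\otimes F_h$. This space is zero because $\sigma$ is anisotropic.
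\end{proof}

\begin{corollary}\label{four}
If $\charac F\ne2$ and $\sigma_h$ is anisotropic, then every invariant gauge satisfies
\[
2\varphi(x)\le\varphi(\sigma(x)x)\le2\varphi(x)+v(4)\qquad\text{for all }x\in A .
\]
\end{corollary}

\begin{proof}
Take $s=\frac12\sigma(x)x$, $y=1$ and $t=\frac12$ in \eqref{cs}.
\end{proof}

\begin{example}
Let $F=\mathbb Q_2$ and $A=M_2(F)$, and let $\sigma_a$ be the orthogonal involution adjoint to $\langle1,a\rangle$. It is anisotropic for $a=2$, $1$ and $-5$.

For $a=2$, we have $v(x^2+2y^2)=\min(2v(x),2v(y)+1)$, so \eqref{csh} holds. Thus $\sigma_2$ has a special gauge, although it falls outside the hypotheses of \cite[Th.~6.1]{TW2}.

For $a=1$, the symmetric element $u=\operatorname{diag}(1,-1)$ satisfies $\rho(u-1)>0$. With $x=\left(\begin{smallmatrix}1&0\\1&0\end{smallmatrix}\right)$ we get $\sigma_1(x)ux=0$. So $\sigma_1$ has no special value function.

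For $a=-5$, the gauge $\varphi(m)=\min v(m_{ij})$ is invariant, and the same $x$ has $\varphi(x)=0$ and $\sigma_{-5}(x)x=\operatorname{diag}(-4,0)$. So the constant $v(4)$ in Cor.~\ref{four} cannot be lowered.
\end{example}

\end{document}
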